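\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathfrak{U}_{[k]}}
\newcommand{\uM}{\underline{M}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\poly}{poly}
\newcommand{\pcrank}{\operatorname{pc\text{-}rank}}

\title{Partially Commutative Rank by Hermite Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_1,\ldots,X_k$ be disjoint sets of at most $n$ variables each, where two distinct variables commute exactly when they belong to different sets. Arvind, Chatterjee and Mukhopadhyay proved that the rank of an $s\times s$ linear matrix in these variables, taken over the universal skew field of fractions, is computable in deterministic time $(ns)^{2^{O(k\log k)}}$. We give a short proof, with the bound $(ns)^{2^{O(k)}}$. The algorithm substitutes one fixed tuple of rational matrices, computes one rank over $\Q$, and rounds.

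The analysis rests on a single interpolation lemma. It uses no determinants and holds over every skew field of characteristic zero. The deterministic polynomial-time equivalence test for weighted automata with a fixed number of tapes follows as a consequence.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Consider a linear matrix
\[
T=A_0+A_1x_1+\cdots+A_nx_n,\qquad A_0,\ldots,A_n\in\Mat_s(\Q).
\]
Edmonds asked for the rank of $T$ when the variables commute \cite{Edm67}. Even deciding invertibility in deterministic polynomial time would imply circuit lower bounds \cite{KI04}. When the variables do not commute, the rank is taken over the free skew field. The invertibility problem is then called \textsc{NSingular}, and it has three quite different polynomial-time algorithms \cite{GGOW16,IQS18,HH21}.

Arvind, Chatterjee and Mukhopadhyay \cite{ACM24} studied the cases in between. Let $X_{[k]}=X_1\sqcup\cdots\sqcup X_k$ with $|X_j|\le n$, and write
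\[
\Q\langle X_{[k]}\rangle=\Q\langle X_1\rangle\otimes\cdots\otimes\Q\langle X_k\rangle .
\]
This ring has a universal skew field of fractions $\U$ \cite{KVV20}, and $\pcrank(T)$ denotes the rank of $T$ over $\U$. The main theorem of \cite{ACM24} computes this rank in deterministic time and bit complexity $(ns)^{2^{O(k\log k)}}$. We give a short proof of it, in the following slightly stronger form.

\begin{theorem}\label{thm:rank}
Let $T$ be an $s\times s$ matrix of affine linear forms in $X_{[k]}$, with rational coefficients of bit length at most $b$. Then $\pcrank(T)$ can be computed deterministically with $(ns)^{2^{O(k)}}\poly(b)$ bit operations.
\end{theorem}

\begin{remark}
The dependence on $b$ is left implicit in \cite{ACM24}. We assume $s\ge2$, since the case $s=1$ is trivial. Apart from standard algebra, the proof uses only the construction of $\U$, which is needed to state the problem.
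\end{remark}

\paragraph{Equivalence testing of multi-tape weighted automata}
A $k$-tape weighted automaton with $s$ states consists of vectors $u\in\Q^{1\times s}$ and $v\in\Q^{s\times1}$ and an $s\times s$ matrix $L$ of homogeneous linear forms in $X_{[k]}$. Here $X_j$ is the alphabet of tape $j$. Two automata are equivalent if they define the same series $\sum_{i\ge0}uL^iv$. Harju and Karhum\"aki showed that equivalence is decidable \cite{HK91}. Worrell reduced it to identity testing of algebraic branching programs (ABPs) and obtained a randomized polynomial-time test for fixed $k$ \cite{Wor13}. The deterministic test of \cite{ACM24} follows from Theorem~\ref{thm:rank}.

\begin{theorem}\label{thm:abp}
Consider an ABP with $s$ nodes, labeled by affine linear forms in $X_{[k]}$ whose rational coefficients have bit length at most $b$. Whether it computes zero can be decided deterministically with $(ns)^{2^{O(k)}}\poly(b)$ bit operations. The same bound holds for the equivalence of two $k$-tape weighted automata with $s$ states in total and weights of bit length at most $b$.
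\end{theorem}

\subsection{Proof Idea}

The algorithm of \cite{ACM24} builds a substitution that witnesses the rank, one unit of rank at a time. Each increment solves an ABP identity testing problem, which in turn calls the rank algorithm for $k-1$ sets. The witness is then rounded using cyclic division algebras, and its dimensions are reduced using a theorem on primes in short intervals. We need none of these steps, because we write the substitution down in advance.

A polynomial of degree less than $(n+1)d$ is determined by its remainders modulo $(t-i)^d$ for $1\le i\le n+1$. Its remainder modulo $t^d$ is therefore a linear function of them. Up to sign, our matrices $M_1,\ldots,M_n$ are $d\times d$ blocks of this function. We show that substituting them for one set of variables multiplies the rank of an $s\times s$ matrix by at least $d-2(n+2)s$, \emph{even when the coefficients lie in a skew field}. So we can regard the other sets as coefficients and remove the sets one by one. No substitution multiplies the rank by more than its dimension, so rounding recovers $\pcrank(T)$.

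The lower bound is a count of zeros. If it failed, a kernel vector would give an $r$-dimensional space $P$ of low-degree polynomials, together with $r$ further independent polynomials whose $n+2$ remainders all lie in $P$. Linear algebra provides a differential operator of order less than $2r$ that annihilates $P$. It also annihilates the further polynomials, since their images have too many zeros. But such an operator cannot have $2r$ independent solutions.

\subsection{Other Related Results}

For $k=1$, the idea of computing the rank from one explicit blow-up is due to Chatterjee, Ghosh, Gurjar, Raj and Thierauf \cite{CGGRT26}. They placed noncommutative rank in NC using the folded Wronskians behind the subspace designs of Guruswami and Kopparty \cite{GK16}. Kopparty and Saraf gave a variant for bipartite matching based on ordinary multiplicities \cite{KS26}.

The argument closest to ours is in \cite[Section~2]{Ope26}, also for $k=1$. It constructs matrices that expand all small subspaces, using Wronskian estimates and reductions of Laurent series. It then derives a rank bound from the shrunk subspace obstruction of \cite{FR04}. Our Lemma~\ref{lem:relations} plays the role of that expansion statement, and Lemma~\ref{lem:substitution} is deduced from it by the same argument, read over a skew field.

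A bound for commutative coefficients does not directly handle $k>1$. If the other variables are first replaced by matrices, then the order of $T$, and hence the required $d$, depends on the dimensions of those matrices. In \cite[Section~7]{Fla26}, the folded Wronskian argument is adapted, through the regular representation, to division algebras of finite dimension over their center.

Our contribution is the choice of the $M_i$ and a proof of Lemma~\ref{lem:relations} that is valid over any skew field of characteristic zero. This lets the induction run inside $\U$ itself. The method of that proof, interpolating a linear differential equation, comes from the list decoding of derivative codes by Guruswami and Wang \cite{GW13}.

\subsection*{Organization.}
Section~\ref{sec:prelim} recalls $\U$ and bounds the rank after a substitution from above. Section~\ref{sec:one} proves the lower bound for one set of variables. Section~\ref{sec:main} deduces Theorems~\ref{thm:rank} and~\ref{thm:abp}, and Section~\ref{sec:discussion} lists two questions.

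\section{Background and Notation}\label{sec:prelim}

\subsection{Linear Algebra over Skew Fields}

Every skew field $D$ in this paper contains $\Q$, which is then central. We use the usual consequences of Gaussian elimination over $D$. The rank of a matrix is the dimension of the left span of its rows, and also of the right span of its columns. It is the least inner dimension of a factorization $BC$, and it is unchanged on passing to a larger skew field. A system $Ac=0$ with more unknowns than equations has a nonzero solution.

The variable $t$ is central in $D[t]=D\otimes_\Q\Q[t]$, and $D[t]_{<d}$ denotes the polynomials of degree less than $d$. Spaces of polynomials are \emph{left} $D$-spaces. Expanding coefficients in a $\Q$-basis of $D$ splits a polynomial into rational polynomials. Hence the usual facts about division, Chinese remaindering and the number of roots hold in $D[t]$ for rational moduli and rational roots. A rational $d\times d$ matrix acts on $D[t]_{<d}$ through the monomial basis, and this action commutes with multiplication by elements of $D$.

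\subsection{Partially Commutative Rank}

\begin{definition}
A \emph{tensor substitution} $\uM$ of shape $(d_1,\ldots,d_k)$ sends each $x\in X_j$ to
\[
I_{d_1}\otimes\cdots\otimes I_{d_{j-1}}\otimes M_x\otimes I_{d_{j+1}}\otimes\cdots\otimes I_{d_k},
\qquad M_x\in\Mat_{d_j}(\Q).
\]
Its \emph{dimension} is $\Delta=d_1\cdots d_k$. The $s\Delta\times s\Delta$ rational matrix obtained from $T$ by this substitution is denoted $T(\uM)$.
\end{definition}

A rational expression in $X_{[k]}$ is \emph{nondegenerate} if it is defined at some tensor substitution. Among the substitutions of a fixed shape, those at which it is defined form a Zariski open set. Two nondegenerate expressions are \emph{equivalent} if they agree at every tensor substitution where both are defined.

\begin{theorem}[{\cite[Theorems 1.1 and 3.7]{KVV20}}]\label{thm:kvv}
The equivalence classes of nondegenerate expressions form a skew field containing $\Q\langle X_{[k]}\rangle$. This is the universal skew field of fractions $\U$.
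\end{theorem}

The following standard bound comes straight from this description.

\begin{lemma}\label{lem:upper}
For every tensor substitution $\uM$ of dimension $\Delta$, we have $\rank T(\uM)\le\Delta\cdot\pcrank(T)$.
\end{lemma}

\begin{proof}
Let $\uM$ have shape $(d_1,\ldots,d_k)$ and let $\rho=\pcrank(T)$. Factor $T=BC$ over $\U$ with inner dimension $\rho$, and fix expressions for the entries of $B$ and $C$. An expression that is defined at a substitution stays defined when the matrices are tensored with identities. So for a suitable $m$, each of our finitely many expressions is defined on a nonempty open set of substitutions of shape $(md_1,\ldots,md_k)$.

The intersection of these sets is Zariski dense. On it $T$ evaluates to the product of the values of $B$ and $C$, so its rank is at most $\rho m^k\Delta$. This is a closed condition, so it holds at every substitution of that shape. Apply it to the matrices $M_x\otimes I_m$, where the rank is $m^k\rank T(\uM)$.
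\end{proof}

\section{An Algorithm for NSINGULAR based on Hermite Interpolation}\label{sec:one}

\subsection{The Substitution Matrices}

Fix $n,d\ge1$. For a polynomial $g$ and $0\le i\le n+1$, let $[g]_i$ be the remainder of $g$ modulo $(t-i)^d$. By the Chinese remainder theorem, the map
\begin{equation}\label{eq:crt}
\Q[t]_{<(n+1)d}\longrightarrow(\Q[t]_{<d})^{n+1},\qquad g\longmapsto([g]_1,\ldots,[g]_{n+1})
\end{equation}
is a linear bijection. So there are unique matrices $M_1,\ldots,M_{n+1}\in\Mat_d(\Q)$ such that
\begin{equation}\label{eq:check}
[g]_0+\sum_{i=1}^{n+1}M_i[g]_i=0\qquad\text{whenever }\deg g<(n+1)d.
\end{equation}
Both statements remain true for coefficients in any skew field $D$. We will substitute $M_1,\ldots,M_n$, and we write $M_i^{(d)}$ when $d$ varies.

\subsection{Counting Relations}

\begin{lemma}\label{lem:relations}
Let $D$ be a skew field and let $P\subseteq D[t]_{<e}$ be a space of dimension $r\ge1$, where $e\le d-2r(n+2)$. Then the space
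\[
R=\Bigl\{(p_0,\ldots,p_n)\in P^{n+1}\ :\ p_0+\sum_{i=1}^nM_ip_i=0\Bigr\}
\]
has dimension less than $r$.
\end{lemma}

\begin{proof}
For $(p_0,\ldots,p_n)\in R$, let $g$ be the polynomial of degree less than $(n+1)d$ with $[g]_i=p_i$ for $1\le i\le n$ and $[g]_{n+1}=0$. By \eqref{eq:check}, also $[g]_0=p_0$. These polynomials form a space $G$ isomorphic to $R$. We have $G\cap P=0$, because $[p]_{n+1}=p$ for $p\in P$. It therefore suffices to find a left $D$-linear operator that annihilates $P$ and $G$ and whose kernel has dimension less than $2r$.

Let $\theta=t\frac{\mathrm d}{\mathrm dt}$, so that $\theta t^m=mt^m$. Consider the left $D$-linear operators
\[
\Lambda(g)=\sum_{j=0}^{2r-1}\theta^j(g)\,c_j,\qquad c_j\in D[t]_{<e}.
\]
For $p\in P$, the degree of $\Lambda(p)$ is at most $2e-2$. So requiring $\Lambda$ to vanish on a basis of $P$ imposes $r(2e-1)$ homogeneous linear equations on the $2re$ coefficients of the $c_j$. Fix a nonzero solution. Then $\Lambda$ annihilates $P$.

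Next let $g\in G$ and $0\le i\le n+1$. Since $[g]_i\in P$, we have $\Lambda(g)=\Lambda(g-[g]_i)$. This is divisible by $(t-i)^{d-2r}$, because each application of $\theta$ lowers the order of a zero by at most one. Thus $\Lambda(g)$ is divisible by $\prod_{i=0}^{n+1}(t-i)^{d-2r}$. On the other hand,
\[
\deg\Lambda(g)<(n+1)d+e\le(n+2)(d-2r).
\]
Hence $\Lambda(g)=0$, and $\Lambda$ annihilates $G$.

Finally, let $h=\max_j\deg c_j$ and let $\gamma_j$ be the coefficient of $t^h$ in $c_j$. If $g$ has leading term $\beta t^m$, the coefficient of $t^{m+h}$ in $\Lambda(g)$ is $\beta\sum_j\gamma_jm^j$. So the degree of every nonzero $g\in\ker\Lambda$ is an integer root of the nonzero polynomial $\sum_{j<2r}\gamma_jz^j$. There are fewer than $2r$ such roots. By row reduction, a $2r$-dimensional space contains polynomials of $2r$ distinct degrees. Therefore $\dim\ker\Lambda<2r$.
\end{proof}

\subsection{The Rank after Substitution}

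\begin{lemma}\label{lem:substitution}
Let $E$ be a skew field and let $x_1,\ldots,x_n\in E$. Let $A_0,\ldots,A_n\in\Mat_s(E)$ be matrices whose entries commute with every $x_i$. Put
\[
T=A_0+\sum_{i=1}^nA_ix_i,\qquad \widehat T=A_0\otimes I_d+\sum_{i=1}^nA_i\otimes M_i .
\]
Then $\rank\widehat T\ge\bigl(d-2(n+2)s\bigr)\rank T$.
\end{lemma}

\begin{proof}
The elements of $E$ that commute with every $x_i$ form a skew field $D$, and $\widehat T$ is a matrix over $D$. Put $\rho=\rank T$ and $e=d-2(n+2)s$. We may assume that both are positive. Keep only $\rho$ independent columns of $T$, and the corresponding columns of the $A_i$. This replaces $\widehat T$ by a submatrix.

Regard $\widehat T$ as acting on columns $f$ of $\rho$ polynomials from $D[t]_{<d}$. Entry $\alpha$ of $\widehat Tf$ is then
\begin{equation}\label{eq:row}
(A_0f)_\alpha+\sum_{i=1}^nM_i\,(A_if)_\alpha .
\end{equation}
We claim that $\widehat Tf\ne0$ for every nonzero $f$ with entries of degree less than $e$. This says that $\rho e$ columns of $\widehat T$ are independent, which proves the lemma.

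Suppose that $\widehat Tf=0$ for such an $f$. Let $P$ be the span of its entries and let $r=\dim P$, so that $1\le r\le s$ and Lemma~\ref{lem:relations} applies. Write $f=Uq$, where the column $q$ lists a basis of $P$ and $U\in D^{\rho\times r}$ has rank $r$. By \eqref{eq:row}, each tuple $((A_0f)_\alpha,\ldots,(A_nf)_\alpha)$ lies in $R$. Its coordinates with respect to $q$ form row $\alpha$ of
\[
B=\begin{pmatrix}A_0U&A_1U&\cdots&A_nU\end{pmatrix}.
\]
Hence $\rank B\le\dim R<r$. Since the entries of $U$ commute with the $x_i$,
\[
TU=A_0U+\sum_{i=1}^nA_iUx_i=B\begin{pmatrix}I_r\\x_1I_r\\ \vdots\\x_nI_r\end{pmatrix},
\]
so $\rank TU<r$. But $T$ and $U$ both have independent columns, so $\rank TU=r$. This is a contradiction.
\end{proof}

For $k=1$, Lemmas~\ref{lem:upper} and~\ref{lem:substitution} already solve \textsc{NSingular}. With $d=4(n+2)s^2$, the noncommutative rank of $T$ is $\lceil\rank\widehat T/d\rceil$.

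\section{Proofs of the Main Theorems}\label{sec:main}

\begin{description}
\item[Algorithm for \textsc{PC-Rank}]
\item[Input:] An $s\times s$ linear matrix $T$ over $X_{[k]}$, where $|X_j|\le n$.
\item[Steps:]\mbox{}
\begin{enumerate}
\item Set $N=4k(n+2)s^2$ and $d_j=N^{2^{j-1}}$ for $1\le j\le k$. Let $\Delta=d_1\cdots d_k=N^{2^k-1}$.
\item Let $\uM$ be the tensor substitution of shape $(d_1,\ldots,d_k)$ that uses $M_i^{(d_j)}$ for the $i$th variable of $X_j$.
\item Output $\lceil\rank T(\uM)/\Delta\rceil$.
\end{enumerate}
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $\rho=\pcrank(T)$. We show that
\begin{equation}\label{eq:sandwich}
\bigl(\rho-\tfrac12\bigr)\Delta\ \le\ \rank T(\uM)\ \le\ \rho\Delta ,
\end{equation}
so that the output is $\rho$. The upper bound is Lemma~\ref{lem:upper}.

For the lower bound, let $T_0=T$, and obtain $T_j$ from $T_{j-1}$ by substituting the matrices $M_i^{(d_j)}$ for the variables of $X_j$. Then $T_k=T(\uM)$. The matrix $T_{j-1}$ has order $sd_1\cdots d_{j-1}=sd_j/N$, and it has the form $A_0+\sum_iA_ix_i$, where the $x_i$ are the variables of $X_j$. (If $|X_j|<n$, add terms with $A_i=0$ and $x_i=0$.) The entries of $A_0,\ldots,A_n$ involve only $X_{j+1},\ldots,X_k$, so they commute with the $x_i$. Lemma~\ref{lem:substitution}, applied with $E=\U$, gives
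\[
\rank T_j\ \ge\ \Bigl(d_j-2(n+2)\frac{sd_j}{N}\Bigr)\rank T_{j-1}
\ =\ \Bigl(1-\frac1{2ks}\Bigr)d_j\rank T_{j-1}.
\]
Combining these $k$ inequalities and using $\rho\le s$, we get
\[
\rank T_k\ \ge\ \Bigl(1-\frac1{2ks}\Bigr)^k\rho\Delta\ \ge\ \Bigl(1-\frac1{2s}\Bigr)\rho\Delta\ \ge\ \bigl(\rho-\tfrac12\bigr)\Delta .
\]
The matrix $T_k$ is rational, so its rank over $\U$ is its rank over $\Q$. This proves \eqref{eq:sandwich}.

It remains to bound the cost. Inverses and ranks of rational matrices can be computed with polynomially many bit operations \cite{Edm67}. The matrices $M_i^{(d)}$ are obtained by inverting \eqref{eq:crt}, whose matrix has order $(n+1)d$ and integer entries of $\poly(n,d)$ bits. The matrix $T(\uM)$ has order $s\Delta\le N^{2^k}$. Each of its entries is a sum of at most $kn+1$ terms, each an input coefficient or the product of one with an entry of some $M_i^{(d_j)}$. The total number of bit operations is therefore
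\[
\poly\bigl(N^{2^k},b\bigr)=(kns)^{O(2^k)}\poly(b).
\]
Since $s\ge2$, we have $k\le s^{\log_2k}$, and this bound is $(ns)^{2^{O(k)}}\poly(b)$.
\end{proof}

The second theorem follows by two standard reductions. The one for automata is due to Worrell \cite{Wor13}.

\begin{proof}[Proof of Theorem~\ref{thm:abp}]
Let $L$ be the $s\times s$ matrix of edge labels of the ABP, and let $u$ and $v$ be the indicator vectors of its source and sink. Then $L$ is nilpotent, and the ABP computes $f=u(I-L)^{-1}v$. In the linear matrix
\[
\begin{pmatrix}I-L&v\\u&0\end{pmatrix},
\]
the Schur complement of $I-L$ is $-f$. So this matrix has rank $s$ over $\U$ exactly when $f=0$, and Theorem~\ref{thm:rank} applies.

For two automata, a direct sum expresses the difference of their series as $\sum_{i\ge0}uL^iv$, where $L$ is now an $s\times s$ matrix of homogeneous linear forms. The left $\U$-span of $u,uL,\ldots,uL^i$ stops growing as soon as it fails to grow once. Hence every $uL^m$ lies in the span of $u,\ldots,uL^{s-1}$, and the series vanishes exactly when $uL^iv=0$ for all $i<s$. These polynomials are homogeneous of distinct degrees, so it is enough to test their sum. The sum has an ABP with $O(s^2)$ nodes.
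\end{proof}

\section{Discussion}\label{sec:discussion}

The substitution $\uM$ depends only on $k$, $n$ and $s$, so the algorithm needs only one evaluation of $T$. We close with two questions about it.
\begin{enumerate}
\item The running time is still doubly exponential in $k$, because each step roughly squares the order of the matrix. Does \eqref{eq:sandwich} hold when all the $d_j$ are polynomial in $k$, $n$ and $s$?
\item In addition to what its theorem states, the algorithm of \cite{ACM24} returns a substitution at which the normalized rank is exactly $\pcrank(T)$. For $\uM$ we prove only \eqref{eq:sandwich}, which suffices to compute the rank. Is there a single explicit substitution of comparable dimension that is exact for all rational $T$ of a given size?
\end{enumerate}

\end{document}
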